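\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\D}{\mathbb D}
\newcommand{\Dc}{\overline{\mathbb D}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title[Proper maps of surfaces and coverings]{A short proof that $\pi_1$-injective proper maps of surfaces are properly homotopic to coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $\pi_1$-injective proper map between non-compact orientable surfaces is properly homotopic to a finite-sheeted covering, unless its domain is the plane or the punctured plane. The published proof rests on a long surgery argument. We give a short proof without surgery, by showing directly that the lift of the map extends to a homeomorphism of the circle at infinity. The proof also applies to non-orientable surfaces. The same tools settle the two exceptional domains.
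\end{abstract}

\maketitle

\section{Introduction}

Surfaces are connected and second countable, and have no boundary unless we say otherwise. A homotopy is \emph{proper} if it is proper as a map $M\times[0,1]\to N$.

\begin{mainthm}\label{A}
Let $f\colon M\to N$ be a $\pi_1$-injective proper map between non-compact surfaces. Suppose that $M$ is not the plane, the punctured plane or the open M\"obius band. Then $f$ is properly homotopic to a finite-sheeted covering map. In particular, if $M$ and $N$ are oriented, then $\deg f\neq0$.
\end{mainthm}

\subsection*{Previous work}
The analogue for closed surfaces goes back to Nielsen \cite{Ni}. For orientable surfaces, Theorem~\ref{A} is the main theorem of Das \cite[Theorem 1.1]{Das2}. As noted there, it was stated earlier by Brittenham \cite[Proposition 2.1(b)]{Br}, with a reference to an unpublished manuscript in the spirit of Brown and Tucker \cite{BT}. I have not seen that manuscript.

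The only proof I know of in the literature is that of \cite{Das2}. It passes to a covering of $N$ and then applies the strong rigidity theorem: outside the exceptional cases, a proper map that is a homotopy equivalence is properly homotopic to a homeomorphism. This is the main result of the 47-page paper \cite{Das1}. Its proof makes $f$ transverse to a locally finite system of circles and removes possibly infinitely many discs and annuli from the preimage by proper homotopies. It then shows by a case analysis that the degree is $\pm1$, and applies rigidity theorems to the complementary pieces.

\subsection*{What is new}
We prove Theorem~\ref{A}, and with it the strong rigidity theorem, by the argument of Section~\ref{main}. It uses no result of \cite{Das1,Das2}, no transversality, no surgery on maps, and no rigidity theorem for compact surfaces. It does not distinguish between finite and infinite type, and it involves just one homotopy, which runs along geodesics. It also removes the orientability hypothesis of \cite{Das1,Das2}.

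The key observation is that, by properness, the preimage of the axis of a deck transformation accumulates at no more than two points at infinity. This forces the lift of $f$ to extend continuously to the circle at infinity. Equivariance then forces the boundary map to be injective.

The use of the circle at infinity is Nielsen's idea; see Tukia \cite{Tu} for isomorphisms of general discrete groups of the disc. When $f$ is already a homeomorphism, the boundary extension for infinite-type surfaces is known \cite{Th,CC,Ta}. The proofs in \cite{CC,Ta} use that the lift is a homeomorphism to control the cyclic order at infinity, which we cannot do here.

Besides textbook facts, we use two classical lemmas, neither of which concerns proper maps. Both are proved in Section~\ref{classical}. Section~\ref{exceptional}, which is not needed for Theorem~\ref{A}, gives short proofs of the other two main theorems of \cite{Das2}.

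\section{Background}\label{background}

Let $\D$ be the open unit disc with its hyperbolic metric, and let $\Dc=\D\cup S^1$. Isometries may reverse orientation. By a \emph{group of the first kind} we mean a discrete group $G$ of isometries that acts freely on $\D$ and has limit set $S^1$. Such a group has the following standard properties. (See \cite[Chapters 5, 7 and 8]{Be}. In the presence of glide reflections, (F2) and (F3) follow by passing to the orientation-preserving subgroup.)

\begin{itemize}
\item[(F1)] Each $g\in G\setminus\{1\}$ has fixed set $\{g^+,g^-\}\subset S^1$, and $g^n\to g^\pm$ as $n\to\pm\infty$, uniformly on compact subsets of $\Dc\setminus\{g^+,g^-\}$. If $g^+=g^-$, then $g$ is parabolic. Otherwise $\langle g\rangle$ acts cocompactly on the geodesic from $g^-$ to $g^+$, the \emph{axis} of $g$.
\item[(F2)] Two non-trivial elements of $G$ with a common fixed point have a common non-trivial power.
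\item[(F3)] Every orbit in $S^1$ is dense, and the pairs of endpoints of axes are dense in $S^1\times S^1$. In particular, any two distinct points of $S^1$ are separated by infinitely many axes.
\end{itemize}

We use the no-retraction theorem in the following form.

\begin{itemize}
\item[(T)] A continuous map $\Dc\to\Dc$ that restricts to a homeomorphism $S^1\to S^1$ is onto.
\end{itemize}

Here are the two classical lemmas. For the first, compare \cite{CC,Ta}.

\begin{lemma}\label{metric}
Every non-compact surface other than the plane, the punctured plane and the open M\"obius band is homeomorphic to $\D/G$ for some group $G$ of the first kind.
\end{lemma}

\begin{lemma}[Douady--Earle \cite{DE}]\label{extension}
Every homeomorphism $h$ of $S^1$ extends to a homeomorphism $E$ of $\Dc$ with the following property: if $g,g'$ are isometries with $h\circ g=g'\circ h$, then $E\circ g=g'\circ E$.
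\end{lemma}

\section{Proof of Theorem \ref{A}}\label{main}

As in \cite{Das2}, write $f=p\circ\hat f$, where $p\colon\hat N\to N$ is the covering corresponding to $f_*\pi_1(M)$. Then $\hat f\colon M\to\hat N$ induces an isomorphism on $\pi_1$. It is proper, because for compact $K$ the set $\hat f^{-1}(K)$ is closed in $f^{-1}(p(K))$. In particular, $\hat N$ is non-compact.

By Lemma~\ref{metric}, we may take $M=\D/G$ with $G$ of the first kind. By (F3), the group $\pi_1(\hat N)\cong G$ is not cyclic, so we may also take $\hat N=\D/G'$ with $G'$ of the first kind. Let $\pi\colon\D\to M$ and $\pi'\colon\D\to\hat N$ be the projections, and lift $\hat f$ to $F\colon\D\to\D$. There is an isomorphism $\varphi\colon G\to G'$ such that
\begin{equation}\label{equiv}
F\circ g=\varphi(g)\circ F\qquad(g\in G).
\end{equation}

The map $F$ is proper. Indeed, given a compact $C\subset\D$, choose a compact $B\subset\D$ with $\pi(B)\supset\hat f^{-1}(\pi'(C))$. Then $F^{-1}(C)$ is covered by those translates $gB$ for which $\varphi(g)F(B)$ meets $C$. There are finitely many of them, because $G'$ is discrete and $\varphi$ is injective.

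\subsection*{Step 1: $F$ extends continuously to $\Dc$}
It suffices to show that $F$ has a limit at every $\xi\in S^1$. Suppose instead that $F$ has two distinct cluster values $a,b$ at $\xi$. They lie on $S^1$, since $F$ is proper.

Let $A$ be an axis of $G'$ that separates $a$ from $b$, say the axis of $\varphi(g)$. For every $\varepsilon>0$, the image under $F$ of the connected set $\{z\in\D:|z-\xi|<\varepsilon\}$ meets both sides of $A$, and hence meets $A$. Thus $F^{-1}(A)$ accumulates at $\xi$. On the other hand, $A=\bigcup_n\varphi(g)^nJ$ for a compact segment $J$, so
\[
F^{-1}(A)=\bigcup_{n\in\Z}g^n\bigl(F^{-1}(J)\bigr).
\]
Since $F^{-1}(J)$ is compact, (F1) shows that this set accumulates on $S^1$ only at $g^\pm$. Therefore $g$ fixes $\xi$.

By (F3), there are two distinct axes separating $a$ from $b$, say those of $\varphi(g_1)$ and $\varphi(g_2)$. Both $g_1$ and $g_2$ fix $\xi$, so by (F2) they have a common non-trivial power. Then so do $\varphi(g_1)$ and $\varphi(g_2)$, and their axes coincide. This is a contradiction.

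Let $h\colon S^1\to S^1$ be the boundary map of $F$. By continuity, $h\circ g=\varphi(g)\circ h$ for all $g\in G$.

\subsection*{Step 2: $h$ is a homeomorphism}
The image of $h$ is closed and $G'$-invariant, so $h$ is onto by (F3).

Let $a,b$ be the endpoints of an axis of $G'$, say that of $\varphi(g)$. The fibres $h^{-1}(a)$ and $h^{-1}(b)$ are disjoint, non-empty, closed and $\langle g\rangle$-invariant. By (F1), each of them meets $\{g^+,g^-\}$, and a fibre with more than one point would contain all of $\{g^+,g^-\}$. So each is a single point. By (F3), it follows that \emph{the values taken exactly once by $h$ are dense in $S^1$}.

Suppose that $h(\xi)=h(\eta)$ with $\xi\ne\eta$. Choose a value $y$ taken exactly once, and let $I$ be the closed arc from $\xi$ to $\eta$ that misses $h^{-1}(y)$. Then $h|_I$ is a closed path in the line $S^1\setminus\{y\}$. If it were not constant, it would take a whole interval of values at least twice, contrary to the density just proved. So $h$ is constant on $I$. By (F3), the $G$-translates of the interior of $I$ cover $S^1$. Hence $h$ is locally constant, and therefore constant, which contradicts surjectivity. Thus $h$ is a continuous bijection of $S^1$, and so a homeomorphism.

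\subsection*{Step 3: the proper homotopy}
Let $E$ be the extension of $h$ given by Lemma~\ref{extension}. It satisfies \eqref{equiv}, so it descends to a homeomorphism $e\colon M\to\hat N$. For $z\in\D$, move $F(z)$ to $E(z)$ at constant speed along the geodesic segment $[F(z),E(z)]$. This homotopy is equivariant, so it descends to a homotopy $H$ from $\hat f$ to $e$.

To see that $H$ is proper, let $C\subset\D$ be compact and put
\[
C'=\{z\in\D:[F(z),E(z)]\cap C\ne\emptyset\}.
\]
As $z\to\xi\in S^1$, both $F(z)$ and $E(z)$ tend to $h(\xi)$, and hence so does the whole segment between them. So the closed subset $C'$ of $\D$ does not accumulate on $S^1$, and is compact. Since $\varphi$ is onto,
\[
H^{-1}(\pi'(C))\subset\pi(C')\times[0,1].
\]
Every compact subset of $\hat N$ lies in some $\pi'(C)$, so $H$ is proper.

\subsection*{Step 4: the covering is finite}
By (T), the extension of $F$ maps $\Dc$ onto $\Dc$. Hence $F(\D)=\D$, and $\hat f$ is onto. For compact $K\subset N$, the set $p^{-1}(K)=\hat f(f^{-1}(K))$ is therefore compact. So $p$ is proper and has a finite number $d$ of sheets, and $p\circ H$ is a proper homotopy from $f$ to the $d$-sheeted covering $p\circ e$. If $M$ and $N$ are oriented, then $\deg f=\deg(p\circ e)=\pm d\neq0$. \qed

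\begin{remark}
A closed surface of negative Euler characteristic is also of the form $\D/G$ with $G$ of the first kind. So the same argument proves Nielsen's theorem for these surfaces.
\end{remark}

\section{Proofs of the two classical lemmas}\label{classical}

\begin{proof}[Proof of Lemma~\ref{metric}]
Exhaust the surface $S$ by compact connected subsurfaces with boundary, $K_i\subset\operatorname{int}K_{i+1}$, such that no component of $S\setminus K_i$ has compact closure. Cut $S$ along all the $\partial K_i$. Every piece other than $K_1$ has at least two boundary circles, so it is an annulus or has $\chi<0$. If $\chi(K_i)\ge0$ for all $i$, then all but finitely many pieces are annuli, and $S$ is the interior of a disc, an annulus or a M\"obius band. So we may assume that $\chi(K_1)<0$.

Merge each maximal chain of annuli with the piece preceding it. A finite chain does not change that piece, and an infinite chain replaces a boundary circle by a puncture. All pieces now have $\chi<0$, so they can be cut into pairs of pants, where punctures are allowed in place of boundary circles. Thus $S$ is obtained from pairs of pants by gluing each boundary circle to another one or, in the case of a one-sided curve, to itself by the antipodal map.

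Give each pair of pants the hyperbolic metric with cusps at the punctures and geodesic boundary circles of length $1$, and glue by isometries. Only finitely many isometry types occur, so a path of finite length meets finitely many pants. The metric is therefore complete, and $S=\D/G$. Each pair of pants is its own convex core, so its lifts lie in the convex hull of the limit set of $G$. These lifts cover $\D$, so the limit set is $S^1$.
\end{proof}

The construction in the next proof is that of Douady and Earle; see also \cite{LP}. Part (c) is the Rad\'o--Kneser--Choquet theorem for the disc, proved by a sign argument in the spirit of Choquet \cite{Ch}.

\begin{proof}[Proof of Lemma~\ref{extension}]
For $z\in\D$, let $\omega_z$ be the harmonic measure on $S^1$, that is, the probability measure $P_z\,|d\zeta|/2\pi$ with $P_z(\zeta)=(1-|z|^2)/|\zeta-z|^2$. For $z\in S^1$, let $\omega_z$ be the unit mass at $z$. Then $\omega_z$ depends weakly continuously on $z\in\Dc$, and $g_*\omega_z=\omega_{gz}$ for every isometry $g$.

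For $w\in\Dc$ and $\zeta\in S^1\setminus\{w\}$, put $m_w(\zeta)=(\zeta-w)/(1-\bar w\zeta)\in S^1$. If $w\in\D$, this formula defines an isometry taking $w$ to $0$. If $w\in S^1$, then $m_w\equiv-w$. Let $\Gamma\subset S^1\times S^1$ be the graph of $h$, and define
\[
V(z,w)=\int_{S^1}m_w\circ h\;d\omega_z\ \in\Dc,\qquad (z,w)\in(\Dc\times\Dc)\setminus\Gamma .
\]
The integrand is bounded, and it is continuous in $(w,\zeta)$ except where $h(\zeta)=w$. For $(z,w)\notin\Gamma$, this exceptional point $\zeta$, if there is one, has $\omega_z$-measure zero. Hence $V$ is continuous. We have $|V|=1$ if $z\in S^1$, and $V=-w$ if $w\in S^1$. So all zeros of $V$ lie in $\D\times\D$. Since isometries fixing $0$ are $\R$-linear, for \emph{any} isometry $m$ with $m(w)=0$ we have
\begin{equation}\label{natural}
V(z,w)=0\iff\int m\circ h\;d\omega_z=0 .
\end{equation}

(a) \emph{For each $z\in\D$ there is exactly one $w$ with $V(z,w)=0$.} There is at least one, by (T) applied to $V(z,\cdot)$. Suppose that $w\ne w'$ are two. Choose an isometry $m$ with $m(w)=0$ and $m(w')=r\in(0,1)$. By \eqref{natural}, both $m\circ h$ and $m_r\circ m\circ h$ have $\omega_z$-integral zero. This is impossible, because
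\[
\operatorname{Re}\zeta-\operatorname{Re}m_r(\zeta)=\frac{2r(\operatorname{Im}\zeta)^2}{|1-r\zeta|^2}>0\qquad(\zeta\in S^1\setminus\{\pm1\}).
\]
Call the unique zero $E(z)$, and put $E=h$ on $S^1$.

(b) \emph{$E$ is continuous and equivariant.} The graph of $E$ is $\Gamma\cup V^{-1}(0)$. This is closed in the compact space $\Dc\times\Dc$, so $E$ is continuous. Suppose that $h\circ g=g'\circ h$, and let $w=E(z)$ with $z\in\D$. The isometry $m=m_w\circ(g')^{-1}$ takes $g'w$ to $0$, and
\[
\int m\circ h\;d\omega_{gz}=\int m\circ h\circ g\;d\omega_z=\int m_w\circ h\;d\omega_z=0 .
\]
So $E(gz)=g'E(z)$ by \eqref{natural}.

(c) \emph{$E$ is injective.} It suffices to show that $V(z,w)\ne V(z',w)$ for $z,z',w\in\D$ with $z\ne z'$. The functions $P_z$ and $P_{z'}$ are distinct and have the same integral, so $P_z-P_{z'}$ takes both signs. Their reciprocals are restrictions to $S^1$ of real affine functions on $\C$. Hence $P_z-P_{z'}$ is positive on an open arc $I_+$ and negative on the complementary open arc $I_-$.

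The map $u=m_w\circ h$ is a homeomorphism of $S^1$, so $u(I_+)$ and $u(I_-)$ are also complementary open arcs. Choose an affine function $L\colon\C\to\R$ that is positive on $u(I_+)$ and negative on $u(I_-)$. Then
\[
L(V(z,w))-L(V(z',w))=\frac1{2\pi}\int_{S^1}(L\circ u)\,(P_z-P_{z'})\,|d\zeta|>0 .
\]

Finally, $E$ is onto by (T). It is a continuous bijection of $\Dc$, and so a homeomorphism.
\end{proof}

\section{The plane and the punctured plane}\label{exceptional}

We now reprove Theorems 1.2 and 1.3 of \cite{Das2}. Identify $\C^*$ with $S^1\times\R$ by $z=e^t\zeta$. Put $q_n(z)=z^n$ for $n>0$, and $q_n(z)=\bar z^{\,|n|}$ for $n<0$. By a \emph{fold} we mean a map of one of the following forms:
\begin{itemize}
\item $\C\to N$, $z\mapsto r(|z|)$, where $r\colon[0,\infty)\to N$ is proper;
\item $S^1\times\R\to N$, $(\zeta,t)\mapsto\iota(\zeta^d,|t|)$, where $d\ne0$ and $\iota\colon S^1\times[0,\infty)\to N$ is a $\pi_1$-injective proper embedding.
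\end{itemize}

\begin{mainthm}[Das]\label{B}
Let $M$ be $\C$ or $\C^*$, let $N$ be a non-compact oriented surface, and let $f\colon M\to N$ be a $\pi_1$-injective proper map of degree $n$.
\begin{enumerate}
\item If $n=0$, then $f$ is properly homotopic to a fold, and $f$ can be properly homotoped off any given compact subset of $N$.
\item If $n\neq0$, then there is an orientation-preserving identification of $N$ with $M$ under which $f$ is properly homotopic to $q_n$.
\end{enumerate}
\end{mainthm}

\begin{proof}
Replacing $|z|$ by $|z|+s$, or $|t|$ by $|t|+s$, for $0\le s\le s_0$ is a proper homotopy of a fold. For large $s_0$ it moves the fold off a given compact set. In particular, folds have degree $0$. Since $\deg q_k=k$, it suffices to show that $f$ is properly homotopic to a fold or, after an orientation-preserving identification of $N$ with $M$, to some $q_k$ with $k\neq0$. By Lemma~\ref{metric}, there are four cases.

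\smallskip
\emph{Case 1: $N=\C$.} Then $M=\C$. Choose $R>0$ such that $f(z)\ne0$ for $|z|\ge R$, and let $k$ be the winding number of $f$ on $|z|=R$. Let $q_0$ be the fold $z\mapsto|z|$. On $|z|\ge R$ we can write $f=q_ke^u$ with $u$ continuous. The homotopy $q_ke^{su}$, $0\le s\le1$, is proper there, because its modulus is at least $\min(|q_k|,|f|)$. By Tietze's theorem, it extends over the disc $|z|\le R$ to a proper homotopy from $q_k$ to $f$.

\smallskip
\emph{Case 2: $N=S^1\times\R$.} Write $f=(f_1,f_2)$. The function $f_2$ tends to $+\infty$ or to $-\infty$ along each end of $M$. Any homotopy of $f_1$, combined with the linear homotopy from $f_2$ to a function with the same limits, is proper. So if $M=\C$, then $f$ is properly homotopic to a fold $(1,\pm|z|)$. If $M=S^1\times\R$, then $f$ is properly homotopic to a fold $(\zeta^d,\pm|t|)$ or to $(\zeta^d,\pm|d|t)$, where $d\ne0$. The last map is $q_d$ or $1/q_{-d}$, and $w\mapsto1/w$ is an orientation-preserving homeomorphism of $\C^*$.

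\smallskip
In the remaining cases $N=\D/G$ with $G$ of the first kind. Let $\pi\colon\D\to N$ be the projection. For every axis $A$, the set $f^{-1}(\pi(A))$ is compact.

\smallskip
\emph{Case 3: $N=\D/G$ and $M=\C$.} Lift $f$ to $F\colon\C\to\D$. The geodesic homotopy from $F(z)$ to $F(|z|)$ projects to a homotopy from $f$ to the fold $f(|z|)$. Suppose that the projected homotopy is not proper. Then there are $z_j\to\infty$ and $g_j\in G$ such that the segments $[g_jF(z_j),g_jF(|z_j|)]$ all meet one compact subset of $\D$. Since $f$ is proper, after passing to a subsequence their endpoints converge to points $a,b\in S^1$, and necessarily $a\ne b$. Let $A$ be an axis separating $a$ from $b$. For large $j$, it meets the connected set $g_jF(\{|z|=|z_j|\})$. So $f^{-1}(\pi(A))$ is unbounded, a contradiction.

\smallskip
\emph{Case 4: $N=\D/G$ and $M=S^1\times\R$.} Write $\zeta=e^{2\pi i\theta}$ and lift $f$ to $F\colon\R^2\to\D$. Then $F(\theta+1,t)=gF(\theta,t)$ for some $g\in G\setminus\{1\}$. Each curve $c_t=F(\cdot,t)$ runs from $g^-$ to $g^+$, and any given axis is disjoint from $c_t$ when $|t|$ is large. By (F3), $g^+=g^-$, so $g$ is parabolic.

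Pass to the upper half-plane, normalized so that $g^+=\infty$ and its stabilizer is generated by $w\mapsto w+1$. Then $g(w)=w+d$ for an integer $d\ne0$. By the standard description of a cusp (Shimizu's lemma), the formula
\[
\iota(\zeta,s)=\pi\bigl(\theta+i(2+s)\bigr)
\]
defines a $\pi_1$-injective proper embedding $S^1\times[0,\infty)\to N$.

Choose an axis that is a Euclidean semicircle, of radius $\rho$. For large $|t|$, the curve $c_t$ misses this semicircle, and its real part takes all real values. So it contains a point of height greater than $\rho$. For each $R>\rho$, the strip $\rho\le\operatorname{Im}w\le R$ has compact image in $N$. So for large $|t|$ the curve $c_t$ also misses this strip, and therefore lies above it. Thus $\operatorname{Im}F(\theta,t)\to\infty$ as $|t|\to\infty$, uniformly in $\theta$.

The Euclidean linear homotopy from $F(\theta,t)$ to $d\cdot\theta+i(2+|t|)$ is equivariant, and its imaginary part tends to $\infty$ uniformly as $|t|\to\infty$. It therefore descends to a proper homotopy from $f$ to the fold $\iota(\zeta^d,|t|)$.
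\end{proof}

\end{document}
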